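# A short proof of the Erdős–Ko–Rado threshold for randomly generated intersecting hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choose $r$-subsets of $[n]$ one at a time, uniformly among those that keep the family intersecting, until no more can be added. Bohman, Cooper, Frieze, Martin and Ruszinkó proved that if $r<n/2$ and $r/n^{1/3}\to c\in[0,\infty]$, then the final family has the maximum size $\binom{n-1}{r-1}$ with probability tending to $1/(1+c^3)$. We give a short proof. We write the probability exactly as the expectation of a product, over independent random sets. Jensen's inequality gives the lower bound, and a pointwise estimate of the product gives the upper bound. Both bounds are explicit and hold for all $n$ and all $r<n/2$.

## 1. Introduction

Let $1\le r<n/2$. Start with the empty family. At each step, add a set chosen uniformly from the $r$-subsets of $[n]$ that have not yet been chosen and that meet every set chosen so far. The process ends with a maximal intersecting family $\mathcal F$. Put
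$$P(n,r)=\Pr\left(|\mathcal F|=\binom{n-1}{r-1}\right).$$

The *star* at $x$ is the family of all $r$-sets containing $x$. The Erdős–Ko–Rado theorem [4], with its case of equality (see [5]), says that for $r<n/2$ an intersecting family of $r$-sets has at most $\binom{n-1}{r-1}$ members, with equality exactly for stars. So $P(n,r)$ is the probability that $\mathcal F$ is a star. This reformulation, also made in [2], is our only use of a result from the literature.

**Theorem A** (Bohman, Cooper, Frieze, Martin and Ruszinkó [2]). *If $r=c_nn^{1/3}<n/2$, then*
$$\lim_{n\to\infty}P(n,r)=\begin{cases}1&\text{if }c_n\to0,\\[2pt] \dfrac1{1+c^3}&\text{if }c_n\to c,\\[6pt] 0&\text{if }c_n\to\infty.\end{cases}$$

### Previous work

The proof in [2] uses eight lemmas and three ranges of $r$. For $r\le n^{1/3}\log n$ it follows the process in stages. It determines the intersection pattern of the first two, three and four sets, shows that a common vertex survives to step $3r$, and then shows that no set avoiding this vertex is still available. Two further arguments treat $n^{1/3}\log n\le r\le n^{1/2}\log n$ and $r\ge n^{1/2}\log n$.

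Later papers obtain finer information in restricted ranges.

- Bohman, Frieze, Martin, Ruszinkó and Smyth [3] determine the typical structure of $\mathcal F$ for $n^{1/3}\ll r\ll n^{5/12}$.
- Patkós [7] finds the limiting probability of a Hilton–Milner-type outcome for $r\sim cn^{1/3}$.
- Bennett, Frieze, Newman and Pegden [1] describe the approximate structure of $\mathcal F$ for $r=\lfloor cn^{1/3}\rfloor$, and bound $|\mathcal F|$ for $r\gg\sqrt{n\log n}$.

To my knowledge, the proof in [2] is the simplest previous proof of Theorem A, and the only one covering its whole range.

### What is new

We replace the analysis by stages with one identity, formula (1) below. It leads to the following explicit form of Theorem A, with a single proof for all $n$ and $r$.

**Theorem 1.** *Let $1\le r<n/2$ and $y=\dfrac{r(r-1)}{n-1}$. Then*
$$\prod_{j\ge1}\frac1{1+ry^j}\;\le\;P(n,r)\;\le\;\frac{\min\{(1+y)^3,\,22\}}{1+ry}.$$

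**Proof of Theorem A from Theorem 1.** We have $y\le r^2/n$ and $(r^3-r^2)/n\le ry\le r^3/n$. If $c_n\to\infty$, then $ry\to\infty$, so the upper bound tends to $0$. If $c_n\to c\in[0,\infty)$, then $y\to0$ and $ry\to c^3$. Hence
$$1\le\prod_{j\ge2}(1+ry^j)\le\exp\left(ry\cdot\frac{y}{1-y}\right)\to1,$$
and both bounds tend to $1/(1+c^3)$. ∎

## 2. Proof of Theorem 1

Put
$$\theta=\frac{r-1}{n-1}<\frac12,\qquad D=\binom{n-1}{r-1},\qquad K=\frac1D\binom{n-1}{r}=\frac{n-r}{r}>1,$$
so that $y=r\theta$. Let $A_1,A_2,\dots$ be independent uniformly random $(r-1)$-subsets of $[n-1]$. Let $q_i=q_i(A_1,\dots,A_i)$ be the proportion of the $r$-subsets of $[n-1]$ that meet each of $A_1,\dots,A_i$. In particular $q_0=1$.

### Step 1. An exact formula

We claim that
$$P(n,r)=r\;\mathbb E\prod_{i\ge1}\frac1{1+Kq_i}.\tag{1}$$

Allow the process to repeat sets. That is, generate an infinite sequence $e_1,e_2,\dots$ by choosing $e_{i+1}$ uniformly from *all* $r$-sets that meet each of $e_1,\dots,e_i$. As long as a new set is available, one is eventually chosen with probability $1$, and it is uniform among the available new sets. So deleting repetitions gives the original process, and we may take $\mathcal F=\{e_1,e_2,\dots\}$.

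By maximality, $\mathcal F$ is the star at $x$ if and only if every $e_i$ contains $x$. The $n$ stars are distinct and equally likely, so
$$P(n,r)=n\Pr(\text{every }e_i\text{ contains the vertex }n).$$

Fix $(r-1)$-sets $a_1,\dots,a_m\subseteq[n-1]$. Suppose that the first $i$ choices are $a_1\cup\{n\},\dots,a_i\cup\{n\}$. Then the candidates for $e_{i+1}$ are all $D$ sets containing the vertex $n$, together with $DKq_i(a_1,\dots,a_i)$ sets avoiding it. Therefore
$$\Pr\bigl(e_j=a_j\cup\{n\}\text{ for all }j\le m\bigr)=\frac1{D^m}\prod_{i=0}^{m-1}\frac1{1+Kq_i(a_1,\dots,a_i)}.$$
Summing over the $D^m$ sequences $(a_1,\dots,a_m)$ gives
$$\Pr(n\in e_1\cap\dots\cap e_m)=\mathbb E\prod_{i=0}^{m-1}\frac1{1+Kq_i}.$$
The factor with $i=0$ is $1/(1+K)=r/n$. Letting $m\to\infty$ proves (1), by bounded convergence.

To estimate (1), note that $Ky=(r-1)(1-\theta)$, and so
$$r-1-y\;\le\;Ky\;\le\;r-1.\tag{2}$$

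### Step 2. The lower bound

We may assume $y<1$, since otherwise the claimed bound is $0$. A fixed $r$-subset of $[n-1]$ meets $A_j$ with probability at most $r\theta=y$. By independence, $\mathbb E q_i\le y^i$. Apply Jensen's inequality to (1), first for the exponential and then for the logarithm:
$$P(n,r)\;\ge\;r\exp\Bigl(-\sum_{i\ge1}\mathbb E\log(1+Kq_i)\Bigr)\;\ge\;r\prod_{i\ge1}\frac1{1+Ky^i}.$$
By (2), we have $1+Ky\le r$, and $Ky^i\le ry^{i-1}$ for $i\ge2$. This gives the lower bound.

### Step 3. The upper bound

We bound the product in (1) for every fixed sequence $A_1,A_2,\dots$.

Let $X$ be the set of values of $r$ independent uniform draws from $[n-1]$. Adding uniformly random new elements to $X$ until it has size $r$ gives, by symmetry, a uniform $r$-set. Hence
$$q_i\ge\Pr(X\text{ meets each of }A_1,\dots,A_i).$$
The set $X$ meets any given $A_j$ with probability
$$s=1-(1-\theta)^r\;\ge\;1-e^{-y}\;\ge\;\frac y{1+y}.$$

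*The first factor.* Since $q_1\ge s$, (2) gives
$$1+Kq_1\;\ge\;\frac{1+y+Ky}{1+y}\;\ge\;\frac r{1+y}.\tag{3}$$

*The second factor.* The set $X$ misses $A_1\cup A_2$ with probability at least $(1-2\theta)^r$. By inclusion–exclusion,
$$\begin{aligned}q_2&\ge1-2(1-\theta)^r+(1-2\theta)^r\\&=s^2-\bigl[(1-\theta)^{2r}-(1-2\theta)^r\bigr]\\&\ge s^2-r\theta^2(1-\theta)^{2r-2}\\&\ge(1-1/r)\,s^2.\end{aligned}$$
The third line uses $a^r-b^r\le ra^{r-1}(a-b)$ with $a=(1-\theta)^2$ and $b=1-2\theta$. The fourth uses $r\theta(1-\theta)^{r-1}\le s$, which holds because the left side is the probability that exactly one draw lies in $A_1$.

By (2), $(1-1/r)Ky\ge Ky-1\ge r-2-y$. Together with $s\ge y/(1+y)$, this gives
$$1+Kq_2\;\ge\;\frac{(1+y)^2+(r-2-y)y}{(1+y)^2}\;=\;\frac{1+ry}{(1+y)^2}.\tag{4}$$

*The remaining factors.* By the union bound, $q_i\ge1-ie^{-y}$. So $q_i\ge1/2$ whenever $3\le i\le e^y/2$, and there are at least $e^y/2-3$ such indices. Since $K>1$,
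$$\prod_{i\ge3}(1+Kq_i)\;\ge\;1+\sum_{i\ge3}q_i\;\ge\;\max\Bigl\{1,\frac{e^y-2}4\Bigr\}\;\ge\;\max\Bigl\{1,\frac{e^y}6\Bigr\}.\tag{5}$$

Substituting (3), (4) and (5) into (1) yields
$$P(n,r)\le\frac{(1+y)^3\min\{1,\,6e^{-y}\}}{1+ry}.$$
The function $6(1+y)^3e^{-y}$ is largest at $y=2$, where it equals $162/e^2<22$. This proves Theorem 1. ∎

## 3. Remarks

**Why the proof is shorter.** Once repetitions are allowed, the number of candidates inside a star stays equal to $D$ for as long as the process remains in that star. Formula (1) can therefore describe the entire run by independent sets, with no conditioning. The single estimate $\mathbb Eq_i\le y^i$ then replaces all the stages in [2] that show the common vertex survives. The upper bound holds for every sequence $(A_i)$, so we never need to identify the typical intersection pattern or exclude atypical ones. No asymptotic estimates of binomial coefficients are needed.

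**Quantitative consequences.** The estimates used above to deduce Theorem A also give the following.

- If $r=O(n^{1/3})$, then $P(n,r)=(1+r^3/n)^{-1}+O(n^{-1/3})$.
- If $r=o(n^{2/5})$, then $P(n,r)\sim(1+r^3/n)^{-1}$, because $y\to0$ and $ry^2\to0$.
- For all $2\le r<n/2$ we have $P(n,r)\le44\,n/r^3$, because $ry\ge r^3/(2n)$.

**Sources of the ideas.** The number $DKq_i$ of candidates avoiding the centre corresponds to the quantity $N_i$ of [2], where it is already shown that $N_2$ is responsible for the constant $c^3$. That paper also uses a first-moment bound on this number at step $3r$, and a union bound for large $r$. Allowing repetitions is a standard device. So is writing the probability of a greedy trajectory as a product of reciprocals of numbers of choices; see [6] for a recent use. The contribution here is to combine these into the identity (1) and to bound it directly from both sides.
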